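\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\begin{document}
\title{A Short Proof of the Compactification Theorem\\ for Definable Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an o-minimal structure over a real closed field.
Shiota's compactification theorem says that a definable metric space has a definable metric compactification in a Euclidean space exactly when all its definable curves are Cauchy, and that this compactification is unique.
We prove it by a short induction on dimension, with an explicit formula for the embedding at each step.
Only cell decomposition, definable choice and their basic consequences are used, and the metric need not be continuous.
\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{{\it Key words and phrases}. O-minimality, definable metrics, completions, Cauchy curves.}}

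\section{Introduction}
A totally bounded metric space has a compact completion.
If the space is semialgebraic, one would like the completion to be a compact semialgebraic set.
The closure of the space will not do in general, because curves with the same end point may stay apart in the metric.
An example is a punctured disk with the metric that it inherits from the blow up at the puncture.
So the space has to be embedded anew.

We work in an arbitrary o-minimal structure over a real closed field $R$.
Topological terms refer to the Euclidean topology unless a metric is named, and {\it compact} means closed and bounded.
A {\it definable metric space} is a definable set $X\subset R^n$ with a definable metric $d:X\times X\to R$.
A {\it compactification} of it is a definable embedding $F$ of $(X,d)$ into some $R^N$ such that $K=\overline{F(X)}$ is compact and carries a continuous definable metric $D$ with $D(F(x),F(x'))=d(x,x')$.

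\medskip\noindent
{\bf Theorem 1} (Theorem 1 in \cite{S}){\bf.}
{\it A definable metric space $(X,d)$ has a compactification if and only if every definable continuous curve $\gamma:(0,1]\to X$ is Cauchy, that is,
\begin{equation}\tag{C}
d(\gamma(t),\gamma(t'))\to0\quad\text{as }t,t'\to0.
\end{equation}
If $F_1$ and $F_2$ are two compactifications, then $F_2\circ F_1^{-1}$ extends to a definable isometry of $\overline{F_1(X)}$ onto $\overline{F_2(X)}$.}

\medskip\noindent
{\bf Remark.}
In \cite{S} the metric $d$ is assumed continuous.
We drop this assumption, as the induction passes through metrics that may be discontinuous.
If $d$ is continuous then so is $F$, and if $d$ induces the Euclidean topology then $F$ is an embedding for that topology.
In general the word ``embedding'' has to refer to the topology of $d$, even for continuous $d$.
For instance, if $X=[0,1)$ and $d(x,x')=\min\{|x-x'|,1-|x-x'|\}$, then the existence of $D$ forces $F(1-t)\to F(0)$ as $t\to0$.

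\medskip
Shiota's argument reduces $X$ to a half-open cube by triangulation and Thom's first isotopy lemma.
It then performs hole-blows-up along a Whitney stratification with a controlled tube system, and ends with a quotient by a closed equivalence relation.
The other two theorems of \cite{S} are not treated here.

The closest earlier work is that of Walsberg \cite{W}, which gives the only other route to Theorem 1 that we know.
He constructs a definable completion of any definable metric space, using the Marker--Steinhorn theorem \cite{M-S} and the theory of tame pairs \cite{D-L}.
Under (C), every definable curve in this completion converges.
His main theorem, whose proof uses the existence of definable topological quotients, then shows that the completion is definably homeomorphic to a subset of a Euclidean space.

The proof below uses none of these tools.
Its main point is that we need not know in advance that the boundary of $X$ in its completion is definable.
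For each $x\in X$ we choose a curve which runs to a boundary point nearest to $x$.
These curves form a definable metric space $Y$ of smaller dimension, which again satisfies (C).
The space $Y$ may miss some boundary points, but it is dense in the boundary, and the induction hypothesis supplies the rest.
The embedding is
$$F(x)=(\rho(x),\ \rho(x)x,\ H(x)),$$
where $\rho$ is the distance to the boundary and $H$ extends the embedding of $Y$.

Several ingredients are borrowed.
The map $x\mapsto(\rho(x),\rho(x)x)$ is the usual way of collapsing a closed set, and it appears in \cite{S}.
The formula for $H$ is McShane's \cite{M}.
Generic continuity of a definable metric and the drop of dimension at a metric frontier, which underlie Lemmas 2 and 3, go back to \cite{W}; we give direct proofs of the forms that we need.
The idea of applying (C) along line segments occurs in the proof of Lemma 1 of \cite{S}.

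\section{Preparations}
We write $|\cdot|$ for the maximum norm.
A {\it curve} in $X$ is any definable map $(0,1]\to X$.
We use the following standard facts (Chapters 3, 4 and 6 of \cite{D}), in which all sets and maps are definable.

\begin{itemize}
\item A curve is continuous on some interval $(0,a]$.
A bounded curve $\gamma$ has a limit as $t\to0$, which we denote by $\gamma(0)$.
\item The domain of a function is a finite union of cells on each of which the function is continuous.
A cell of dimension $k$ is definably homeomorphic to an open subset of $R^k$.
\item A family of nonempty sets has a definable choice function, and an equivalence relation has a definable set of representatives.
All choices below are made definably.
\item Continuous images of compact sets are compact.
\item Maps do not raise dimension, and the dimension of a finite union is the largest of the dimensions.
If all fibers of a surjection $A\to B$ have dimension $j$, then $\dim A=\dim B+j$.
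A subset of $R^m$ has dimension $m$ if and only if it has an interior point.
Finally, $\dim(\overline A-A)<\dim A$ for $A\ne\emptyset$.
\end{itemize}

We say that $X$ {\it satisfies} (C) if its continuous curves are Cauchy.
By the first fact, all its curves are then Cauchy.
Moreover $d$ is bounded.
Otherwise we could fix $x_0\in X$ and choose a curve with $d(x_0,\gamma(t))>1/t$, and this curve would not be Cauchy.

Let $X$ satisfy (C).
For curves $\gamma,\gamma'$ in $X$ and a bounded definable map $f$ on $X$, put
$$d(\gamma,\gamma')=\lim_{t\to0}d(\gamma(t),\gamma'(t)),\qquad f(\gamma)=\lim_{t\to0}f(\gamma(t)).$$
We use the second notation on any definable set, and we identify points with constant curves.
In this way $d$ extends to a pseudo-metric on the set of all curves in $X$, and (C) gives
\begin{equation}\label{conv}
\lim_{t\to0}d(\gamma(t),\gamma)=0.
\end{equation}

We need three lemmas.
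The first turns a statement about curves into an inequality.
A {\it modulus} is a bounded, definable, nondecreasing and subadditive function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=\lim_{r\to0}\omega(r)=0$.
It is continuous, because $|\omega(r)-\omega(r')|\le\omega(|r-r'|)$.

\medskip\noindent
{\bf Lemma 1.}
{\it Let $u,v\ge0$ be bounded definable functions on a definable set $A$.
Suppose that $u(\alpha)=0$ implies $v(\alpha)=0$ for every curve $\alpha$ in $A$.
Then $v\le\omega\circ u$ for some modulus $\omega$.}

\medskip\noindent
{\it Proof.}
With the convention $\sup\emptyset=0$, put
$$\omega(r)=\sup\{v(a)\min(1,r/u(a)):a\in A,\ u(a)>0\}.$$
This function is bounded and definable, and $\omega(0)=0$.
It is nondecreasing and subadditive, being a supremum of such functions.
Constant curves show that $v$ vanishes where $u$ does, so $v\le\omega\circ u$.
Suppose that $\omega(t)>\epsilon>0$ for all $t\in(0,1]$.
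Then we can choose $\alpha(t)\in A$ with $v(\alpha(t))>\epsilon$ and $u(\alpha(t))<t\,v(\alpha(t))/\epsilon$.
This gives $u(\alpha)=0$ and $v(\alpha)\ge\epsilon$, a contradiction.
Hence $\omega(r)\to0$ as $r\to0$.\qed

\medskip
Call $x\in X$ {\it regular} if $d(x,y)\to0$ as $y\in X$ tends to $x$ in the Euclidean topology.

\medskip\noindent
{\bf Lemma 2.}
{\it If $X$ is nonempty and satisfies {\rm(C)}, then its non-regular points form a definable set of dimension $<\dim X$.}

\medskip\noindent
{\it Proof.}
The set in question is $\{x\in X:g(x)>0\}$, where
$$g(x)=\inf_{r>0}\ \sup\{d(x,y):y\in X,\ |x-y|<r\}.$$
Suppose that it has dimension $k=\dim X$.
Then it contains a cell $V$ of dimension $k$ on which $g$ is continuous.
The set $V\cap\overline{X-V}$ lies in $\overline{X-V}-(X-V)$, so it has dimension $<k$.
Thus some point of $V$ is interior to $V$ in $X$.
Around this point we find an open subset $U$ of $X$, definably homeomorphic to $R^k$, on which $g>2\epsilon$ for some $\epsilon>0$.
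Identify $U$ with $R^k$, and consider the set
$$\{(a,b,t)\in R^k\times R^k\times(0,1]:d(a+tb,\,a+2tb)<\epsilon\}.$$
Each curve $t\mapsto a+tb$ is Cauchy, so the fiber of this set over each $(a,b)$ contains an interval.
Hence the set has dimension $2k+1$, and it has an interior point.
For fixed $t>0$, the map $(a,b)\mapsto(a+tb,a+2tb)$ is a linear automorphism of $R^{2k}$.
Therefore $d<\epsilon$ on a neighborhood of some point $(x,z)\in U\times U$.
For all $y$ near $x$ we get $d(x,y)\le d(x,z)+d(y,z)<2\epsilon$, which contradicts $g(x)>2\epsilon$.\qed

\medskip
The third lemma makes the induction possible.

\medskip\noindent
{\bf Lemma 3.}
{\it Let $X$ satisfy {\rm(C)} and have dimension $k$, and let $\sigma$ be a bounded definable function on $X$ with $\dim\sigma^{-1}(0)<k$.
Let $(\pi_y)_{y\in Y}$ be a nonempty definable family of curves in $X$ such that $\sigma(\pi_y)=0$ for all $y$, and $d(\pi_y,\pi_{y'})>0$ for $y\ne y'$.
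Then $Y$ satisfies {\rm(C)} for the definable metric $d_Y(y,y')=d(\pi_y,\pi_{y'})$, and $\dim Y<k$.}

\medskip\noindent
{\it Proof.}
Let $\eta$ be a curve in $Y$.
By \eqref{conv} we can choose $\gamma(t)\in X$ with $d(\gamma(t),\pi_{\eta(t)})<t$.
Then $d_Y(\eta(t),\eta(t'))\le d(\gamma(t),\gamma(t'))+t+t'$, so $\eta$ is Cauchy.

By Lemma 2, the set of regular points of $Y$ contains a cell of dimension $\dim Y$, and hence a compact definable set $Q$ of that dimension.
For $x\in X$, the function $q\mapsto d(x,\pi_q)$ is $1$-Lipschitz for $d_Y$, so it is continuous on $Q$.
Choose a point $p(x)\in Q$ at which it is least.
By the triangle inequality,
$$d_Y(p(x),q)\le2d(x,\pi_q)\quad\text{for }x\in X,\ q\in Q.$$
Fix $q\in Q$ and put $x=\pi_q(t)$.
By \eqref{conv}, the curve $p\circ\pi_q$ converges to $q$ for $d_Y$.
It also has a Euclidean limit in $Q$.
This limit is a regular point, so it is a limit for $d_Y$ as well, and it equals $q$.
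Consequently $(p,\sigma)(\pi_q(t))\to(q,0)$ in the Euclidean topology.
With $E=(p,\sigma)(X)$, we obtain
$$Q\times\{0\}\ \subset\ (\overline E-E)\ \cup\ (p,\sigma)(\sigma^{-1}(0)).$$
Since $\dim E\le k$, both sets on the right have dimension $<k$.\qed

\section{Proof of the Theorem}
{\it Proof of Theorem 1.}
Let $F$ be a compactification, with $K$ and $D$ as in the definition.
For a curve $\gamma$ in $X$, the curve $F\circ\gamma$ converges to $F(\gamma)\in K$.
The continuity of $D$ then gives (C), and also
$$D(F(\gamma),F(\gamma'))=d(\gamma,\gamma').$$
By definable choice, every point of $K$ has the form $F(\gamma)$.
So for two compactifications, $F_1(\gamma)\mapsto F_2(\gamma)$ is a well-defined surjective isometry extending $F_2\circ F_1^{-1}$.
It is definable, because its graph is the closure of $(F_1,F_2)(X)$.

Conversely, let $X$ satisfy (C).
Lemma 4 below provides a bounded definable map $F:X\to R^N$ such that, for all curves $\gamma,\gamma'$ in $X$,
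\begin{equation}\tag{$*$}
F(\gamma)=F(\gamma')\quad\Longleftrightarrow\quad d(\gamma,\gamma')=0.
\end{equation}
For $z\in K=\overline{F(X)}$ and $t\in(0,1]$, choose $\gamma_z(t)\in X$ with $|F(\gamma_z(t))-z|<t$, so that $F(\gamma_z)=z$.
Put $D(z,z')=d(\gamma_z,\gamma_{z'})$.
By $(*)$, this is a definable metric on $K$.
Again by $(*)$ we have $d(\gamma_{F(x)},x)=0$, so $D(F(x),F(x'))=d(x,x')$.
Now apply Lemma 1 on $X\times X$ to the functions $d(x,x')$ and $|F(x)-F(x')|$, in both orders, and pass to the limit along $(\gamma_z,\gamma_{z'})$.
We get moduli $\omega_1,\omega_2$ with
$$D(z,z')\le\omega_1(|z-z'|),\qquad|z-z'|\le\omega_2(D(z,z')).$$
Thus $D$ induces the Euclidean topology of $K$.
In particular $D$ is continuous and $F$ is an embedding of $(X,d)$, so $F$ is a compactification.\qed

\medskip\noindent
{\bf Lemma 4.}
{\it If $X$ satisfies {\rm(C)}, then some bounded definable map $F:X\to R^N$ satisfies $(*)$.}

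\medskip\noindent
{\it Proof.}
We use induction on $k=\dim X$.
If $X$ is finite, every curve is constant near $0$, and the inclusion map works.
Let $k>0$.
After transporting $d$ by $x\mapsto x/(1+|x|)$, we may assume that $X$ is bounded.

First we define $\rho$.
Take the union of $\overline X-X$, the set of non-regular points and one point of $X$, and let $S$ be its closure.
By Lemma 2, $\dim S<k$.
For $x\in X$ and $t\in(0,1]$, put
$$\sigma(x)=\min_{a\in S}|x-a|,\qquad X_t=\{x\in X:\sigma(x)\le t\},\qquad\rho(x)=\lim_{t\to0}d(x,X_t),$$
where $d(x,X_t)$ is the infimum of $d(x,\cdot)$ on the nonempty set $X_t$.
The function $\rho$ is bounded, definable and $1$-Lipschitz for $d$.
We claim that, for every curve $\gamma$ in $X$,
\begin{equation}\label{inner}
\rho(\gamma)>0\quad\Longrightarrow\quad\gamma(0)\in X\ \text{ and }\ d(\gamma,\gamma(0))=0.
\end{equation}
If $\gamma(0)\notin S$, then $\gamma(0)$ is a regular point of $X$, and the conclusion holds.
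If $\gamma(0)\in S$, then each $X_t$ contains $\gamma(s)$ for all small $s$, so $\rho(x)\le d(x,\gamma)$ for all $x\in X$.
Putting $x=\gamma(s)$ and using \eqref{conv}, we get $\rho(\gamma)=0$.
This proves \eqref{inner}.

Next we define $Y$.
Choose $\pi_x(t)\in X_t$ with $d(x,\pi_x(t))<d(x,X_t)+t$.
Then $(\pi_x)_{x\in X}$ is a definable family of curves, and
$$\sigma(\pi_x)=0,\qquad d(x,\pi_x)=\rho(x).$$
Let $Y\subset X$ be a definable set of representatives for the equivalence relation $d(\pi_x,\pi_{x'})=0$, with the metric $d_Y(y,y')=d(\pi_y,\pi_{y'})$.
As $\sigma^{-1}(0)\subset S$, Lemma 3 shows that $Y$ satisfies (C) and $\dim Y<k$.
By induction, there is a bounded definable map $G=(G_1,\ldots,G_m):Y\to R^m$ which satisfies $(*)$ for $d_Y$.

Now we extend $G$.
By Lemma 1, $|G(y)-G(y')|\le\omega(d_Y(y,y'))$ for some modulus $\omega$.
Define a bounded definable map $H:X\to R^m$ by
$$H_i(x)=\inf_{y\in Y}\big(G_i(y)+\omega(d(x,\pi_y))\big).$$
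For $x,x'\in X$ and $y\in Y$ we have
\begin{equation}\label{ext}
|H(x)-H(x')|\le\omega(d(x,x')),\qquad|H(x)-G(y)|\le\omega(d(x,\pi_y)).
\end{equation}
The first inequality holds because $\omega$ is nondecreasing and subadditive.
In the second, the upper bound for $H_i(x)$ is immediate, and the lower bound follows by taking the infimum over $y'$ in
$$G_i(y)\le G_i(y')+\omega(d(x,\pi_{y'}))+\omega(d(x,\pi_y)).$$

Finally, put
$$F(x)=(\rho(x),\ \rho(x)x,\ H(x)).$$
Let $\gamma,\gamma'$ be curves in $X$.
Each side of $(*)$ implies $\rho(\gamma)=\rho(\gamma')$, so we may assume that these limits have a common value $r$.
Then
$$F(\gamma)=(r,\ r\gamma(0),\ H(\gamma)),\qquad F(\gamma')=(r,\ r\gamma'(0),\ H(\gamma')).$$

Suppose that $r>0$.
By \eqref{inner}, $d(\gamma,\gamma')=0$ if and only if $\gamma(0)=\gamma'(0)$.
By \eqref{ext}, $d(\gamma,\gamma')=0$ also implies $H(\gamma)=H(\gamma')$.
Hence $(*)$ holds.

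Suppose that $r=0$.
Let $\eta(t),\eta'(t)\in Y$ be the representatives of $\gamma(t),\gamma'(t)$.
Then $d(\gamma(t),\pi_{\eta(t)})=\rho(\gamma(t))\to0$, and likewise for $\gamma'$ and $\eta'$.
The triangle inequality and \eqref{ext} give
$$d(\gamma,\gamma')=d_Y(\eta,\eta'),\qquad H(\gamma)=G(\eta),\qquad H(\gamma')=G(\eta').$$
So $(*)$ for $F$ follows from $(*)$ for $G$.\qed

\end{document}
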